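\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Rotation-time symmetry in laser-driven Kerr dimers:\\ the exact breaking threshold and a cascade of exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when rotation-time ($\RT$) symmetry leads to a real spectrum in two coupled Kerr cavities with gain, loss and laser pumping. The photon number is not conserved, and our results concern all eigenvalues in the full Fock space. For equal self- and cross-Kerr coefficients and weak pumping, we prove that the symmetry breaks exactly where the gain-loss rate exceeds the coupling strength. At the threshold itself, where the energies of the linear system diverge, every eigenvalue is real and simple. The spectral singularity is replaced by infinitely many exceptional points, which accumulate at the threshold from above and whose positions we calculate. Below the threshold the spectrum is real outside a set of resonances. This set has small measure, but it becomes dense precisely where the photon-number multiplets overlap. For unequal Kerr coefficients we prove that every nonzero gain-loss rate breaks the symmetry, at any pumping strength.
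\end{abstract}

\maketitle

\section{Introduction}
An antiunitary symmetry forces the eigenvalues of a non-Hermitian Hamiltonian to be real or to form conjugate pairs. The best-known example is parity-time ($\PT$) symmetry~\cite{BB}. Passage from one alternative to the other typically occurs at an exceptional point (EP), where the Hamiltonian has a Jordan block. Lange \emph{et al.}~\cite{Lange} showed that the same alternative holds for laser-driven bosonic systems with rotation-time ($\RT$) symmetry. They solved the driven linear dimer, found that its energies diverge at the transition, and listed nonlinear terms that respect the symmetry. Driven passive cavities were later treated in a similar way~\cite{Chimczak}. Symmetry alone, however, does not decide whether a nonlinear model has a real spectrum.

This question has been studied in several neighbouring settings. For the undriven Bose--Hubbard dimer, each particle number $n$ gives a finite matrix. Graefe \emph{et al.} found its EP of order $n+1$ and showed that interactions unfold it and shrink the unbroken region~\cite{Graefe08,Graefe10}; see also Ref.~\cite{Luomala}. Znojil discussed real unfoldings of this EP, including ones that do not conserve the particle number~\cite{Znojil}. In infinite dimensions there are reality criteria for quadratic Hamiltonians~\cite{CGHS}, for one-dimensional polynomial potentials~\cite{CCG}, and for bounded perturbations of self-adjoint operators with uniformly separated levels~\cite{CGS05,CGS07}. They do not cover a driven Kerr dimer. There the drive is unbounded, and at the transition it couples Jordan blocks of every size.

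In this paper we decide the question for that system. We obtain its weak-drive phase diagram, with estimates that are uniform in the photon number and remain valid through the transition. We also show that, at any drive, an unbroken phase requires equal self- and cross-Kerr coefficients. All proofs are given in Methods.

\section{Results}

\subsection{$\RT$ symmetry in a Kerr dimer}
Let $a$ describe the cavity with loss and $b$ the cavity with gain. Put $n_a=a^\dagger a$, $n_b=b^\dagger b$, $N=n_a+n_b$, $M=n_b-n_a$ and $J=a^\dagger b+b^\dagger a$. We study
\begin{equation}\label{H}
H=\Delta N+\chi N^2+UM^2+gJ+i\kappa M+\varepsilon V,\qquad V=e^{i\phi}(a+b)+{\rm H.c.},
\end{equation}
with coupling $g>0$, gain-loss rate $\kappa\ge0$, detuning $\Delta\ge0$ and drive $\varepsilon\ge0$. The Kerr energy is
\begin{equation}
Q=\chi N^2+UM^2=A(n_a^2+n_b^2)+2Bn_an_b ,
\end{equation}
where $A=\chi+U$ and $B=\chi-U$ are the self- and cross-Kerr coefficients. We assume $\chi>0$ and $A>0$. Then $Q\ge\min(\chi,A)N^2$, and the spectrum consists of isolated eigenvalues of finite multiplicity.

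As in Ref.~\cite{Lange}, $H$ commutes with $P_{\rm S}\,e^{-2i\phi N}\mathcal T$, where $P_{\rm S}$ exchanges the modes and $\mathcal T$ is time reversal. The spectrum is therefore invariant under complex conjugation. An eigenvector with a simple real eigenvalue is also an eigenvector of this symmetry. A unitary phase rotation removes $\phi$, so we set $\phi=0$.

In the linear model, $\chi=U=\Delta=0$, the energies found in Ref.~\cite{Lange} are $k\lambda-2g\varepsilon^2/\lambda^2$, where $k$ is an integer and
\begin{equation}
\lambda=\sqrt{g^2-\kappa^2}.
\end{equation}
They tend to $-\infty$ as $\kappa$ increases to $g$. This cannot happen for the Hamiltonian~(\ref{H}), whose Hermitian part is bounded below and independent of $\kappa$. We now describe what happens instead.

\subsection{The effect of laser pumping on the threshold}
Let $U=0$ and write $F(n)=\chi n^2+\Delta n$. Without the drive, the $n$-photon multiplet consists of the levels $F(n)+k\lambda$ with $k=-n,-n+2,\dots,n$. The multiplets are separated from each other if $g^2-\kappa^2<\chi^2$. For every $\chi>0$ this condition holds in a neighbourhood of $\kappa=g$. For $n\ge1$ define
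\begin{equation}\label{defs}
\Omega_n=2\chi n+\Delta,\quad
\delta_n=\frac{2\chi\varepsilon^2}{\Omega_n^2-\chi^2},\quad
\mu_n=\sqrt{(g+\delta_n)^2-\kappa^2},\quad
e_n=F(n)+n\delta_n-\frac{2\varepsilon^2}{\Omega_n+\chi}.
\end{equation}

\begin{theorem}\label{T1}
Let $U=0$, and let $I\subset[0,\infty)$ be a compact interval on which $g^2-\kappa^2<\chi^2$. There are $\varepsilon_0,C>0$, depending only on $\chi,\Delta,g,I$, such that for $0<\varepsilon<\varepsilon_0$ and $\kappa\in I$ the spectrum of $H$ is entirely real if and only if $\kappa\le g$.

More precisely, the spectrum splits into disjoint multiplets $\Sigma_n$, $n\ge0$, each with $n+1$ eigenvalues counted with algebraic multiplicity. The eigenvalue in $\Sigma_0$ is real. For every $n\ge1$ the following hold.
\begin{enumerate}
\item[(a)] If $\kappa\le g+\delta_n(1-C\varepsilon^{2/3})$, all eigenvalues in $\Sigma_n$ are real and simple. For $\kappa\le g$ they satisfy
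\begin{equation}\label{levels}
|E_{n,k}-e_n-k\mu_n|\le C\varepsilon\mu_n,\qquad k=-n,-n+2,\dots,n .
\end{equation}
\item[(b)] If $\kappa\ge g+\delta_n(1+C\varepsilon^{2/3})$, they are simple. All are non-real, except for one when $n$ is even.
\item[(c)] If $g$ is interior to $I$, there is a value $\kappa_n$ at which $H$ has a nontrivial Jordan block with eigenvalue in $\Sigma_n$, and
\begin{equation}\label{cascade}
|\kappa_n-g-\delta_n|\le C\varepsilon^{2/3}\delta_n .
\end{equation}
\end{enumerate}
\end{theorem}

Thus the laser increases the effective coupling in the $n$-th multiplet from $g$ to $g+\delta_n$. At $\kappa=g$ it unfolds all the Jordan blocks of the undriven system along the real axis, with level spacing close to $2\sqrt{2g\delta_n}$. The EPs move into the region $\kappa>g$, at distances approximately $\varepsilon^2/(2\chi n^2)$ for large $n$. They accumulate at $g$, so the threshold for the whole spectrum is not shifted at all.

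The value of $\delta_n$ is the one suggested by second-order perturbation theory. The content of the theorem is that a single $\varepsilon_0$ works for all $n$, although the Jordan blocks grow without bound and the level spacing tends to zero.

\subsection{Symmetry breaking below the threshold}
If $g<\chi$, Theorem~\ref{T1} covers the whole interval $0\le\kappa\le g$. If $g>\chi$, high multiplets overlap for
\begin{equation}
\kappa<\kappa_-=\sqrt{g^2-\chi^2},
\end{equation}
and the drive can couple their levels resonantly. Let $\mathcal B_\varepsilon$ be the set of $\kappa\in[0,g]$ for which $H$ has a non-real eigenvalue. It is open in $[0,g]$.

\begin{theorem}\label{T2}
Let $U=0$ and fix $\chi,g,\Delta$.
\begin{enumerate}
\item[(a)] The Lebesgue measure of $\mathcal B_\varepsilon$ is $O(\sqrt\varepsilon)$ as $\varepsilon\to0$.
\item[(b)] If $g>\chi$, every open subinterval of $(0,\kappa_-)$ meets $\mathcal B_\varepsilon$ for all sufficiently small $\varepsilon>0$.
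\end{enumerate}
\end{theorem}

By part (a), the weakly driven system has an entirely real spectrum for most $\kappa<g$, whatever the strength of the nonlinearity. By part (b), the bound $\chi^2$ in the hypothesis of Theorem~\ref{T1} cannot be increased. For $g>\chi$ the two theorems show that $\mathcal B_\varepsilon$ converges to $[0,\kappa_-]$ in the Hausdorff distance, while its measure tends to zero.

\subsection{Unequal Kerr coefficients}
The remaining case, $U\ne0$, includes the driven Bose--Hubbard dimer, for which $B=0$. Here we need no restriction on the drive.

\begin{theorem}\label{T3}
Let $U\neq0$, $\kappa>0$ and $\varepsilon\ge0$. There is $z_0\in\mathbb C$ such that $H$ has eigenvalues
\begin{equation}
E_n=An^2+(\Delta+i\kappa)n+z_0+o(1),\qquad n\to\infty .
\end{equation}
If $B\ne0$, one can take $z_0=g^2/(4U)$. In all cases $H$ has infinitely many non-real eigenvalues.
\end{theorem}

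The corresponding states are self-trapped in the cavity with gain. Combining Theorems~\ref{T1} and~\ref{T3}, we conclude that the Hamiltonian~(\ref{H}) has a real spectrum for some $\kappa>0$ and $\varepsilon>0$ if and only if $A=B$. It is $\RT$-symmetric for all $A$ and $B$.

\section{Discussion}
For Kerr nonlinearities, we have determined which of the two alternatives allowed by $\RT$ symmetry occurs. If the Kerr energy distinguishes the cavities, the symmetry is always broken. If it depends only on the total photon number, a weakly driven system keeps the threshold $\kappa=g$ of the linear model. The divergence at that point is then replaced by a real simple spectrum and the cascade~(\ref{cascade}).

Theorems~\ref{T1} and~\ref{T2} concern weak driving. We have not computed the constant $\varepsilon_0$, and the phase diagram for $U=0$ at strong drive remains open. As in Ref.~\cite{Lange}, the results refer to the non-Hermitian Hamiltonian without quantum jumps.

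\section{Methods}
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $n$, and $X\asymp Y$ if also $Y\lesssim X$. In the proofs of Theorems~\ref{T1} and~\ref{T2}(a), the constants are also independent of $\kappa$, $\varepsilon$ and the auxiliary parameters $s,\sigma,C_0,C_1$ introduced below.

Each Hamiltonian we use equals $Q$ plus a term bounded relative to $(N+1)^{3/2}$. By standard perturbation theory~\cite{Kato}, it is closed on the domain of $N^2$ and has compact resolvent. Finite combinations of Fock states, which we call finite vectors, form a core. The number of eigenvalues inside a contour is unchanged by a continuous deformation that keeps the contour in the resolvent set.

\subsection{Isospectral transformations for $U=0$}
Introduce the canonical modes $x=[(1+i)a+(1-i)b]/2$ and $y=[(1-i)a+(1+i)b]/2$. Then $x+y=a+b$ and $x^\dagger y=(J+iM)/2$, so
\begin{equation}
H=F(N)+p\,x^\dagger y+q\,y^\dagger x+\varepsilon(x+y+x^\dagger+y^\dagger),\qquad p=g+\kappa,\quad q=g-\kappa .
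\end{equation}

We use the imaginary gauge transformation~\cite{HN}
\begin{equation}\label{gauge}
(x^\dagger,y)\to s^{1/2}(x^\dagger,y),\qquad (x,y^\dagger)\to s^{-1/2}(x,y^\dagger).
\end{equation}
For $\chi N^2$ plus any polynomial of degree at most three, it preserves the eigenvalues and their algebraic and geometric multiplicities. This follows from the Combes--Thomas argument~\cite{CT}. With $s^{1/2}=e^\zeta$, the operators form an entire family on a fixed domain, and imaginary shifts of $\zeta$ are unitary equivalences. Locally, the part of the operator inside a contour is represented by a holomorphic matrix. Its characteristic polynomial is independent of $\im\zeta$, hence constant. The rank of this matrix minus an eigenvalue is independent of $\im\zeta$ and can drop only at isolated points, so it is constant too.

The substitution~(\ref{gauge}) turns the hopping and the drive into
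\begin{equation}
K_s=ps\,x^\dagger y+\frac qs\,y^\dagger x,\qquad V_s=V_++V_-,
\end{equation}
where $V_+=s^{1/2}x^\dagger+s^{-1/2}y^\dagger$ and $V_-=s^{-1/2}x+s^{1/2}y$. These operators satisfy
\begin{equation}\label{VV}
[V_-,V_+]=2,\qquad V_+V_-=N+s\,x^\dagger y+s^{-1}y^\dagger x .
\end{equation}

Now fix $n\ge1$ and put $\Omega=\Omega_n$, $\alpha=\varepsilon/\Omega$ and $m=N-n$. Then $F(N)=F(n)+\Omega m+\chi m^2$. The unitary displacement $x\to x-\alpha$, $y\to y-\alpha$ sends $m$ to $m-\alpha V+2\alpha^2$ and cancels the term $\varepsilon V$. Applying~(\ref{gauge}) afterwards, we obtain the isospectral operator
\begin{equation}\label{Hns}
H_{n,s}=\gamma_n+\Omega m+\chi m^2+K_s+W,\qquad W=W_1+W_2,
\end{equation}
where
\begin{align}
\gamma_n&=F(n)-2\varepsilon\alpha+2g\alpha^2+4\chi\alpha^4,&
X_s&=ps^{1/2}(x^\dagger+y)+qs^{-1/2}(x+y^\dagger),\nonumber\\
W_1&=-\chi\alpha(mV_s+V_sm)-\alpha X_s-4\chi\alpha^3V_s,&
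W_2&=\chi\alpha^2V_s^2+4\chi\alpha^2m .\label{W}
\end{align}
The term $W_1$ changes $N$ by $\pm1$, and $W_2$ changes it by $0$ or $\pm2$.

\subsection{Proof of Theorem~\ref{T1}}
The main idea is to choose $s$ separately for each multiplet, so that the hopping becomes a normal operator after the drive has corrected it.

\emph{Step 1: separating the multiplets.} Choose $0<\eta\le g$ with $\re\sqrt{pq}\le\chi-8\eta$ on $I$. Call $s\in(0,1]$ admissible if $|ps+q/s|/2\le\chi-7\eta$. The value
\[
s_*=\max\big(\sqrt{|q|/p},\,\eta/p\big)
\]
is admissible and bounded away from zero on $I$.

Let $P_j$ project onto $N=j$. The Hermitian part of $K_s$ is $\frac12(ps+q/s)(x^\dagger y+y^\dagger x)$. Hence, for admissible $s$,
\begin{equation}\label{res}
\|(F(j)+K_s-E)^{-1}P_j\|\le\big[\,|\re E-F(j)|-(\chi-7\eta)j\,\big]^{-1}
\end{equation}
whenever the bracket is positive. The strips
\[
\mathcal S_j=\{E:\ |\re E-F(j)|\le(\chi-5\eta)j+2\eta\}
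\]
are disjoint. Outside their interiors the bracket is at least $2\eta(j+1)$ for all $j$. Taking $s=s_*$, we get $\|\varepsilon V_s(F(N)+K_s-E)^{-1}\|\lesssim\varepsilon$ there. For small $\varepsilon$ the spectrum therefore lies in the interiors of the strips.

In a given strip, $\|(K_s+\varepsilon V_s)(F(N)-E)^{-1}\|\to0$ as $|\im E|\to\infty$, so no eigenvalue escapes to infinity. Deforming $\varepsilon$ to zero shows that $\mathcal S_n$ contains exactly $n+1$ eigenvalues. They form $\Sigma_n$, which is continuous in $\kappa$ and invariant under conjugation. In particular, $\Sigma_0$ is real.

\emph{Step 2: the reduced matrix.} Fix $n\ge1$ and abbreviate $P=P_n$, $\delta=\delta_n$ and $\mu=\mu_n$. Note that $\delta\asymp\alpha^2\asymp\varepsilon^2/n^2$. For admissible $s$ put
\[
\beta=\alpha^2/s,\qquad \Lambda=\max(ps,|q|/s),
\]
and suppose that $\beta n$ is small and $\Lambda\lesssim1$. For $E\in\mathcal S_n$ let $R$ be the inverse of $\gamma_n+\Omega m+\chi m^2+K_s-E$ on the sectors $j\ne n$, extended by zero. We have $|F(j)-F(n)|\ge\chi|j-n|(j+n)$, and $|\gamma_n-F(n)|\le\eta$ for small $\varepsilon$. Thus~(\ref{res}) gives
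\[
\|RP_j\|\le\big[2\eta|j-n|(j+n)\big]^{-1}.
\]
Also $\|\alpha V_sP_j\|\lesssim\sqrt{\beta(j+1)}$ and $\|\alpha X_sP_j\|\lesssim\Lambda\sqrt{\beta(j+1)}$. It follows that $\|R\|\lesssim1/n$ and
\begin{align}
\|W_1R\|&\lesssim\sqrt{\beta/n},& \|W_1P\|+\|PW_1\|&\lesssim\sqrt{\beta n},\nonumber\\
\|W_2R\|&\lesssim\beta,& \|W_2P\|+\|PW_2\|&\lesssim\beta n .\label{bounds}
\end{align}
Consequently the Feshbach matrix~\cite{Feshbach}
\begin{equation}
\mathcal F(E)=P\Big[\gamma_n+K_s-E+W-\sum_{r\ge0}WR(-WR)^rW\Big]P
\end{equation}
is holomorphic in $\mathcal S_n$. It is the Schur complement of $H_{n,s}-E$, so $\dim\ker\mathcal F(E)=\dim\ker(H-E)$.

A product with an odd number of factors $W_1$ vanishes between the two projections. Every surviving term with $r=1$ therefore contains $W_2$ and is $O(\beta^2)$ by~(\ref{bounds}). The terms with $r\ge2$ sum to $O(\beta^2/n)$, and $PW_2RW_2P=O(\beta^2n)$. Two contributions remain. The first is
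\[
PWP=2\chi\alpha^2(V_+V_-+1)P .
\]
The second is $PW_1RW_1P$. In it, the last two terms of $W_1$ contribute $O(\beta\Lambda+\beta^2)$. On the sectors $j=n\pm1$ the resolvent identity gives
\[
R=(\chi\pm\Omega)^{-1}+O\big((\Lambda n+|E-\gamma_n|)/n^2\big).
\]
Hence
\[
PW_1RW_1P=\chi^2\alpha^2\Big(\frac{V_-V_+}{\Omega+\chi}-\frac{V_+V_-}{\Omega-\chi}\Big)P+O\big(\beta[\beta+\Lambda+|E-\gamma_n|/n]\big).
\]
By~(\ref{VV}), the total coefficient of $V_+V_-$ in $\mathcal F$ is
\[
2\chi\alpha^2+\frac{2\chi^3\alpha^2}{\Omega^2-\chi^2}=\delta .
\]
The scalar terms combine as $-2\varepsilon\alpha+2\chi\alpha^2-2\chi^2\alpha^2/(\Omega+\chi)=-2\varepsilon^2/(\Omega+\chi)$. The rest of $\gamma_n-F(n)$ belongs to the error, since $g\alpha^2\le\Lambda\beta$ and $\alpha^4\le\beta^2$. Using also $|e_n-\gamma_n|\lesssim\beta n$, we obtain on the $n$-photon sector
\begin{equation}\label{key}
\mathcal F(E)=e_n-E+(p+\delta)s\,x^\dagger y+\frac{q+\delta}{s}\,y^\dagger x+\mathcal E(E),\qquad
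\|\mathcal E(E)\|\lesssim\beta\Big(\beta n+\Lambda+\frac{|E-e_n|}{n}\Big).
\end{equation}

\emph{Step 3: parts (a) and (b).} Suppose that $|q+\delta|\ge\sigma\delta$, where $C_0\varepsilon^{2/3}\le\sigma\le1$ and $C_0\ge1$ will be chosen below. Take
\[
s=\sqrt{|q+\delta|/(p+\delta)}\le1 .
\]
Then $(p+\delta)s=|q+\delta|/s=|\mu|$, and
\begin{equation}\label{beta}
\beta\asymp\frac\delta s\lesssim\min\Big(\frac{|\mu|}{\sigma},\frac{\varepsilon}{n\sqrt\sigma}\Big),\qquad
\Lambda\le|\mu|+\frac\delta s,\qquad \frac{|ps+q/s|}2\le\re\mu+\frac\delta s .
\end{equation}
Since $\re\mu\le\re\sqrt{pq}+O(\varepsilon)$ and $\beta n\lesssim\varepsilon^{2/3}$, Step~2 applies.

The hopping in~(\ref{key}) is now $|\mu|(x^\dagger y\pm y^\dagger x)$. It is normal, with simple eigenvalues $k\mu$, $k=-n,-n+2,\dots,n$. Let $\rho$ be the distance from $E$ to the points $e_n+k\mu$. Then $|E-e_n|\le n|\mu|+\rho$, and~(\ref{key}) and~(\ref{beta}) give
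\[
\|\mathcal E(E)\|\lesssim\varepsilon\sigma^{-3/2}|\mu|+\beta\rho .
\]
If $\mathcal F(E)$ is singular, normality requires $\rho\le\|\mathcal E(E)\|$. As $\beta$ is small, this implies
\begin{equation}\label{rho}
\rho\lesssim\varepsilon\sigma^{-3/2}|\mu|\le C_0^{-3/2}|\mu| .
\end{equation}
The same holds with $t\mathcal E$ in place of $\mathcal E$, for $0\le t\le1$.

Fix $\tau\in(0,1/2)$ with $\tau|\mu|\le\eta$ for all parameters considered. The discs of radius $\tau|\mu|$ around the points $e_n+k\mu$ are disjoint and lie in $\mathcal S_n$. Choose $C_0$ so that~(\ref{rho}) gives $\rho<\tau|\mu|$. By the argument principle, each disc contains a zero of $\det\mathcal F$. This yields $n+1$ distinct eigenvalues, so by Step~1 they are simple and exhaust $\Sigma_n$.

By conjugation symmetry, the eigenvalue in a disc with real centre is real. If $q+\delta>0$, all the centres are real. If $q+\delta<0$, then $\mu$ is imaginary and the discs with $k\ne0$ miss the real axis. The choice $\sigma=C_0\varepsilon^{2/3}$ proves the reality statements in (a) and (b). For $\kappa\le g$ we may take $\sigma=1$, and~(\ref{rho}) becomes~(\ref{levels}). For $\kappa>g$, part (b) applies to all large $n$ because $\delta_n\to0$. The spectrum is thus real exactly when $\kappa\le g$.

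\emph{Step 4: part (c).} Let $\kappa$ increase through the window $|q+\delta|\le C_0\varepsilon^{2/3}\delta$. At its left end $\Sigma_n$ is real and simple, and at its right end it is not. By continuity and conjugation symmetry, being real and simple is an open condition. At the first value $\kappa_n$ where it fails, $\Sigma_n$ is still real, so it contains a multiple eigenvalue $E$. We show that $E$ has only one eigenvector.

In the window $|q|\le2\delta$. First apply~(\ref{key}) with $s=\sqrt\delta$, for which $\beta,\Lambda\lesssim\varepsilon/n$. The hopping has norm $O(n\sqrt\delta)=O(\varepsilon)$, so $|E-e_n|\lesssim\varepsilon$. Next apply~(\ref{key}) with $s=s_*=\eta/p$. It gives $\mathcal F(E)=\eta\,x^\dagger y+O(\varepsilon)$, uniformly in $n$. On this sector $x^\dagger y$ has the $n$ nonzero singular values $\sqrt{j(n+1-j)}\ge1$, $j=1,\dots,n$. Hence $\mathcal F(E)$ has rank at least $n$, and $\dim\ker(H-E)=1$. This proves Theorem~\ref{T1}.

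\subsection{Proof of Theorem~\ref{T2}(a)}
By Theorem~\ref{T1} we need only consider $\chi/2\le\lambda\le g$. Take $s=\sqrt{q/p}$, which is then bounded away from zero, and put $c=(x+y)/\sqrt2$ and $d=(x-y)/\sqrt2$. These correspond to the normal modes used in Ref.~\cite{Lange}. We have
\begin{equation}\label{cd}
K_s=\lambda k,\qquad k=c^\dagger c-d^\dagger d,\qquad V_s=\sqrt{g/\lambda+1}\,(c+c^\dagger)+\sqrt{g/\lambda-1}\,(d-d^\dagger).
\end{equation}
Split $H_{n,s}=D+W'$ into its diagonal and off-diagonal parts in the Fock basis of $c,d$. The diagonal part of $V_s^2$ is $2N+2+2gk/\lambda$. Hence
\begin{equation}\label{D}
D=F(N)+\lambda_nk+6\chi\alpha^2m+\gamma_n',\qquad \lambda_n=\lambda+2\chi\alpha^2g/\lambda,
\end{equation}
where $\gamma_n'=O(\varepsilon^2)$ is a real scalar.

The matrix $W'$ has a bounded number of nonzero entries in each row and column. Each changes $N$ and $k$ by at most two. At photon number $j=n+m$ its size is
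\[
O\big(\alpha(|m|+1)\sqrt{j+1}+\alpha^2(j+1)\big).
\]
Entries that preserve $N$ are $O(\alpha^2(j+1))$ and change $k$ by exactly two.

Let $|\re E-F(n)|\le2\Omega$. Since $|k|\le j$, there is a constant $m_0\ge3$ such that $|D_i-E|\gtrsim|m|(n+j)$ for every state $i$ with $|m|>m_0-2$. For two coupled states $i,i'$ with $|m|\le m_0$, and for $n\ge n_0$ with $n_0$ large,
\begin{equation}\label{gap}
|W'_{ii'}|^2\lesssim\alpha^2|D_i-D_{i'}| .
\end{equation}
Indeed, if their photon numbers differ, then $|W'_{ii'}|^2\lesssim\alpha^2n$ and $|D_i-D_{i'}|\gtrsim n$. If they agree, then $|W'_{ii'}|^2\lesssim\alpha^4n^2\lesssim\alpha^2$ and $|D_i-D_{i'}|=2\lambda_n\ge\chi$.

We now estimate by pairs of diagonal entries, as in Brauer's localisation theorem~\cite{Brauer}. Suppose that $|D_i-E|\ge r=C_1\alpha^2$ for all $i$. Then $|D_i-E||D_{i'}-E|\ge r|D_i-D_{i'}|/2$. Consider the matrix
\[
|D-E|^{-1/2}\,W'\,|D-E|^{-1/2}.
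\]
By~(\ref{gap}), its entries between states with $|m|\le m_0$ are $O(C_1^{-1/2})$. All other entries are $O(\alpha)$. For large $C_1$ and small $\varepsilon$ its norm is less than one. Thus $E$ is not an eigenvalue of $D+tW'$ for any $t\in[0,1]$.

A non-real eigenvalue with $|\re E-F(n)|\le\Omega$ must therefore lie in a disc of radius $r$ around some $D_i$. If this disc met no other such disc, it would contain exactly one eigenvalue, which would be real. So two diagonal entries are within $2r$ of each other. Both have $|m|\le m_0$, and by~(\ref{D}) their photon numbers $j,j'$ differ and satisfy
\[
|F(j)-F(j')-h\lambda_n|\lesssim\alpha^2
\]
for some integer $h$. Here $|h|\asymp n$, so there are $O(n)$ possible triples $(j,j',h)$. Since $d\lambda_n/d\lambda\ge1/2$, each triple allows a set of $\lambda$ of measure $O(\alpha^2/n)$. The sum over all triples and all $n\ge n_0$ is $O(\sum_n\varepsilon^2/n^2)=O(\varepsilon^2)$. This accounts for every eigenvalue with $\re E\ge F(n_0)$.

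For $\re E\le F(n_0)+1$ we use the undisplaced operator $F(N)+\lambda k+\varepsilon V_s$. Beyond a fixed photon number $j_0$ we have $|F(j)+\lambda k-E|\ge j+1$. A Neumann series then places these eigenvalues within $O(\varepsilon)$ of the finitely many levels with $j\le j_0$. As above, a non-real eigenvalue requires two such levels to be within $O(\varepsilon)$. Their difference is a nonzero affine function of $\lambda$, so this happens on a set of measure $O(\varepsilon)$.

The exceptional values of $\kappa^2=g^2-\lambda^2$ therefore have measure $O(\varepsilon)$, and those of $\kappa$ have measure $O(\sqrt\varepsilon)$.

\subsection{Proof of Theorem~\ref{T2}(b)}
Coupled degenerate levels of opposite parity are known to produce a non-real pair~\cite{CGS05}. Here the coupling first appears at high order, as a sum of terms of both signs. We show that it does not vanish by reducing it modulo a prime.

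\emph{Step 1: choosing a resonance.} Fix $\chi<\lambda'<\lambda''<g$ and put $\xi=1+\Delta/\chi$. For arbitrarily large $n$ there are a prime $\ell\ge n$ and a ring homomorphism $\pi:\mathbb Z[\xi]\to\mathbb Z/\ell$ with
\[
\pi(u)=0,\qquad u=2n+\xi .
\]
For transcendental $\xi$, simply send $\xi$ to $-2n$. For algebraic $\xi$ with primitive minimal polynomial $f$, the same rule is well defined if $\ell$ divides $f(-2n)$. By Schur's elementary theorem, a nonconstant integer polynomial has a root modulo infinitely many primes. Apply it to $f(-2X)$ and choose each root $n$ in $[1,\ell]$. Since $\xi>0$, we have $f(-2n)\ne0$, so these $n$ are unbounded.

Take such an $n$ large. Choose an even integer $\nu\ge2$ with
\[
\lambda_*=\frac{\chi u}{2\nu+1}\in(\lambda',\lambda''),\qquad \ell\nmid2\nu+1 .
\]
This is possible because the first condition allows an interval of $\nu$ of length $\asymp n$. Since $\lambda'>\chi$, we also have $\nu+1<n\le\ell$.

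We again use $F(N)+\lambda k+\varepsilon V_s$ in the Fock basis of $c,d$. At $\lambda=\lambda_*$ and $\varepsilon=0$, let $E_*$ be the energy of $|n,0\rangle$. A state with $N=n+m$ and $k=n-h$ has energy $E_*+\lambda_*\omega(m,h)/u$, where
\begin{equation}
\omega(m,h)=u\,[(2\nu+1)m-h]+(2\nu+1)m(m-1).
\end{equation}
If $\omega=0$, then $\chi|m|(2n+m)\le\lambda_*|h|\le g(2n+m)$, so $|m|\le g/\chi$. Applying $\pi$ gives $\ell\mid m(m-1)$, and hence $m\in\{0,1\}$ for large $n$. Thus $E_*$ is exactly doubly degenerate, with states $|n,0\rangle$ and $|n-\nu,\nu+1\rangle$.

\emph{Step 2: the coupling is nonzero.} The Feshbach matrix on these two states is analytic in $(E,\lambda,\varepsilon)$ near $(E_*,\lambda_*,0)$ and real for real arguments. By~(\ref{cd}), transposing the Hamiltonian is the same as conjugating it by $(-1)^{d^\dagger d}$. Since $\nu+1$ is odd, the matrix has the form
\[
\begin{pmatrix}f_1&-f_0\\ f_0&f_2\end{pmatrix},\qquad f_i=E_i^0(\lambda)-E+O(\varepsilon^2)\quad(i=1,2),
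\]
where $E^0_{1,2}$ are the unperturbed levels.

A shortest path between the two states removes $\nu$ photons from $c$ and adds $\nu+1$ photons to $d$, in some order. Hence $f_0=\varepsilon^{2\nu+1}\tilde f$ with $\tilde f$ analytic. All these paths have the same product of matrix elements of $V_s$, which is nonzero because $\lambda_*<g$. So $\tilde f(E_*,\lambda_*,0)$ is a nonzero multiple of
\begin{equation}\label{paths}
\sum_{\rm paths}\ \prod_{\rm intermediate\ states}\frac{u}{\omega(m,h)} .
\end{equation}

Extend $\pi$ to fractions whose denominators lie outside its kernel. Along the paths $-\nu\le m\le\nu+1$. If $m\notin\{0,1\}$, then $\pi(\omega)\ne0$, so the factor $u/\omega$ maps to zero. If $m\in\{0,1\}$, the factor is the reciprocal of a nonzero even integer of modulus at most $2\nu$, so it has a nonzero image. Exactly one path stays in $m\in\{0,1\}$, namely the one that alternately adds and removes a photon. The sum~(\ref{paths}) therefore has a nonzero image, and so it is nonzero.

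\emph{Step 3: the non-real pair.} Choose a small disc around $E_*$ and then a small interval around $\lambda_*$ inside $(\lambda',\lambda'')$. For small $\varepsilon$ and $\lambda$ in this interval, the disc contains two eigenvalues. On its real diameter $\tilde f\ne0$, and $f_1,f_2$ are strictly decreasing in $E$, with one zero each. These zeros are continuous in $\lambda$ and lie within $O(\varepsilon^2)$ of the levels $E^0_{1,2}$, which cross transversally at $\lambda_*$.

For every small $\varepsilon>0$ the two zeros therefore coincide at some $\lambda$ in the interval. At this value $f_1f_2\ge0$ on the whole diameter, so the determinant $f_1f_2+f_0^2$ is positive there. Both eigenvalues are non-real. This proves Theorem~\ref{T2}.

\subsection{Proof of Theorem~\ref{T3}}
All parameters are now fixed. Put $T_n=H-An^2-(\Delta+i\kappa)n$. Then $T_n=H_R+i\kappa(M-n)$, where
\[
H_R=Q-An^2+\Delta(N-n)+gJ+\varepsilon V
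\]
is Hermitian.

\emph{Step 1: localisation.} We claim that finite unit vectors $\psi$ with $\|T_n\psi\|\lesssim1$ satisfy
\begin{equation}\label{tight}
\|(M-n)\psi\|+\|(N-n)\psi\|\lesssim1 .
\end{equation}
Since $Q\gtrsim N^2$, the assumption gives $\|N\psi\|\lesssim n$ and then $\|(Q-An^2)\psi\|\lesssim n$. Put $Y=1+\|(M-n)\psi\|$. From $Q-An^2=\chi(N^2-n^2)+U(M^2-n^2)$ and $|M|\le N$ we get
\[
\chi|N-n|\le|Q-An^2|/n+|U||M-n| .
\]
Hence $\|(N-n)\psi\|\lesssim Y$ and $\|n_a\psi\|\lesssim Y$.

Define the Hermitian operator
\[
G=M-n+\frac{G_1}{n},\qquad G_1=\frac{g}{2U}J+\frac{\varepsilon}{2A}(b+b^\dagger).
\]
With $J'=b^\dagger a-a^\dagger b$ and $w=2\chi(N-n)+2U(M-n)+A$, we have $[M,J]=2J'$ and $[b,Q]=(w+2An)b$. It follows that
\begin{equation}
[G,H_R]=-\frac gn\{J',M-n\}+\frac{\varepsilon}{2An}(wb-b^\dagger w)+\varepsilon(a-a^\dagger)+\frac1n[G_1,\Delta N+gJ+\varepsilon V],
\end{equation}
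where the braces denote the anticommutator. The last commutator is at most quadratic in the mode operators. By the preceding bounds, each of the four terms has expectation $O(Y)$ in $\psi$. Now
\[
\im\langle G\psi,T_n\psi\rangle=\frac1{2i}\langle\psi,[G,H_R]\psi\rangle+\kappa\re\langle G\psi,(M-n)\psi\rangle .
\]
Since $\|G_1\psi\|\lesssim n$, the left side is $O(Y)$ and the last term is $\kappa(Y-1)^2+O(Y)$. Thus $Y\lesssim1$, which proves~(\ref{tight}).

\emph{Step 2: the limiting operator.} Label Fock states by $j=n_a$ and $l=n_b-n$, and regard all vectors as elements of $\ell^2(\mathbb N_0\times\mathbb Z)$. Let $S$ be the unitary shift that lowers $l$ by one. On each fixed finite vector,
\[
T_n=nL_0+\sqrt n\,L_1+L_2+O(n^{-1/2}),
\]
where
\begin{align*}
L_0&=2(Al+Bj),\qquad L_1=g(a^\dagger S+aS^\dagger)+\varepsilon(S+S^\dagger),\\
L_2&=A(j^2+l^2)+2Bjl+\Delta(j+l)+i\kappa(l-j)+\varepsilon(a+a^\dagger).
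\end{align*}
The operator
\[
Z=\frac g{4U}(aS^\dagger-a^\dagger S)+\frac{\varepsilon}{2A}(S^\dagger-S)
\]
satisfies $[L_0,Z]=L_1$ and $[Z,L_1]=g^2/(2U)$.

Let $\Pi$ project onto $\ker L_0$. For a finite vector $\varphi\in\ker L_0$ set
\[
\varphi_n=\varphi-n^{-1/2}Z\varphi-n^{-1}L_0^{-1}(1-\Pi)(L_2-L_1Z)\varphi .
\]
Then $\varphi_n\to\varphi$ and $T_n\varphi_n\to L\varphi$, where
\begin{equation}
L=\Pi(L_2-L_1Z)\Pi=\Pi L_2\Pi+\frac{g^2}{4U}
\end{equation}
acts on $\ker L_0$. The second equality uses $\Pi L_1Z\Pi=-\Pi ZL_1\Pi$. Reversing the sign of $\kappa$ gives the same construction for $T_n^\dagger$ and $L^\dagger$.

On $\ker L_0$ we have $l=-Bj/A$, and the diagonal entries of $L$ are $4\chi Uj^2/A+O(j+1)$. So $L$ has compact resolvent. If $B\ne0$, it is diagonal and has the eigenvalue $z_0=g^2/(4U)$. If $B=0$, its off-diagonal part is $\varepsilon(a+a^\dagger)$, with entries $O(\sqrt j)$. For large $j$, the circle of radius $Aj/2$ around the $j$-th diagonal entry then stays in the resolvent set as $\varepsilon$ is switched on. Hence $L$ has an eigenvalue $z_0$ in this case too.

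\emph{Step 3: convergence of eigenvalues.} Let $\Gamma$ be a small circle around $z_0$ that avoids the spectrum of $L$. We claim that $(T_n-z)^{-1}$ exists and is uniformly bounded for $z\in\Gamma$ and large $n$. Otherwise, along a subsequence, there are finite unit vectors $\psi_n$ and points $z_n\to z\in\Gamma$ with $(T_n-z_n)\psi_n\to0$. By~(\ref{tight}), a further subsequence converges in norm to a unit vector $\psi$.

Testing against a basis vector and dividing by $n$ shows that $\psi\in\ker L_0$. Testing against the vectors $\varphi_n$ constructed for $T_n^\dagger$ gives $\langle(L^\dagger-\bar z)\varphi,\psi\rangle=0$ for every finite $\varphi\in\ker L_0$. These vectors form a core for $L^\dagger$, so $z$ is an eigenvalue of $L$. This contradiction proves the claim.

Finally, approximate an eigenvector of $L$ for $z_0$ by finite vectors in the graph norm. Step~2 then shows that $\inf_{\|\psi\|=1}\|(T_n-z_0)\psi\|\to0$. By the maximum principle, the resolvent of $T_n$ cannot be holomorphic inside $\Gamma$ for large $n$. Thus $T_n$ has an eigenvalue there. As $\Gamma$ can be taken arbitrarily small, Theorem~\ref{T3} follows.

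\end{document}
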